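# Massive MIMO at Finite Blocklength: When and How Fast the Error Probability Vanishes under Pilot Contamination

Claude

*Autonomous unpublished manuscript*

**Abstract**—In a two-user Massive MIMO uplink with a shared pilot, the error probability of a short packet is known to vanish as the number $M$ of antennas grows, provided that the covariance matrices are asymptotically linearly independent. We remove this hypothesis and determine the decay rate. Consider $n$ data symbols, $m$ Gaussian codewords, and a covariance separation $\gamma$. Minimum mean-square error (MMSE) processing gives an error probability of exact order $\min\{1,m\gamma^{-n}\}$. The optimal receiver gives $\min\{1,mM^{-(n-1/2)}\gamma^{-1/2}\}$, which vanishes even for identical covariance matrices. For any number of users, any pilots and any blocklength, we prove that the error probability of the best code and receiver vanishes if and only if $m/N\to0$, where $N$ is an explicit ratio of determinants. With $K$ users on one pilot and $m$ fixed, it vanishes for all admissible covariance matrices if and only if $n\ge K-1$. In that range its worst-case order is $M^{-(n-K+3/2)}$, and we determine its logarithm within constant factors for every choice of covariance matrices.

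## I. Introduction

Ultra-reliable low-latency communications (URLLC) must often deliver a short packet within one fading block. Reliability then has to come from the antennas of the base station (BS). Pilots are scarce in such a block, and user equipments (UEs) that share a pilot contaminate each other's channel estimates [2]. The basic question is whether adding antennas still drives the error probability to zero, and how fast.

### A. Prior Art

Björnson, Hoydis and Sanguinetti [3] showed that MMSE processing yields unbounded ergodic rates when the covariance matrices are asymptotically linearly independent. Bilinear receivers can do the same [4]. Östman, Lancho, Durisi and Sanguinetti [1, Th. 4] carried this conclusion to finite blocklength: for two UEs and a fixed payload, the error probability tends to zero under the same hypothesis. Their theorem gives neither a rate nor a converse. Subsequent work [5], [6] evaluates bounds of this type in more general networks and fading models.

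Other ways around pilot contamination use a power margin [7] or the codebooks of the interferers [8]. Conditions for error-free noncoherent detection with large arrays are given in [9], [10], where all transmitted alphabets are finite and known. We know of no earlier characterization, over all codes and receivers, for the setting of [1], in which the interfering data are unknown and Gaussian.

Three ideas used below have precedents. Second-order statistics leave a unitary ambiguity that pilots help to resolve [11]. Fisher information governs large-array capacity [12]. At fixed blocklength and high signal-to-noise ratio, random codes over the Gaussian channel have a critical codebook size [13].

### B. Contributions

We strengthen [1, Th. 4] in three directions.

1. **Rate.** We find the exact order of the error probability of the MMSE receiver for any number of UEs. For two UEs, we also find that of the optimal receiver.
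2. **Necessary and sufficient condition.** We characterize when the error probability can vanish, for all pilots, blocklengths and payloads. Linear independence of the covariance matrices is not necessary.
3. **Best code.** For a fixed payload and enough data symbols, we find the exact worst-case order of the smallest error probability, and the order of its logarithm for all covariance matrices.

The results concern the uplink. We do not optimize the constants, and we make no numerical claims about a particular array size.

### C. Paper Outline and Notation

Section II introduces the model and the basic bounds. Section III treats two UEs, Section IV treats general networks, and Section V concludes.

We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_2$ for the spectral norm, and $\langle A,B\rangle=\operatorname{tr}(A^HB)$. The first unit vector is $e_1$. Constants $C$ may change between occurrences. Unless stated otherwise, they depend only on $K$, $n$, the pilots and the number $\Lambda$ in Assumption 1. The relation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

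## II. A Finite-Blocklength Framework

### A. Uplink Model

A BS with $M$ antennas receives signals from $K\ge2$ single-antenna UEs, which may belong to any cell. UE $k$ sends a nonzero pilot $\phi_k\in\mathbb C^{n_p}$ followed by data $x_k\in\mathbb C^n$. With $v_k=(\phi_k;x_k)$, the received block is
$$y=\sum_{k=1}^K v_k\otimes h_k+z .$$
The channels $h_k\sim\mathcal{CN}(0,R_k)$ and the noise $z\sim\mathcal{CN}(0,I)$ are independent. Transmit powers are absorbed in the matrices $R_k$, which the BS knows. We denote by $y_p$ the pilot part of $y$ and by $y_t\in\mathbb C^M$ its $t$th data symbol.

**Assumption 1.** For all $k$, $\|R_k\|_2\le\Lambda$ and $\operatorname{tr}R_k\ge M/\Lambda$.

This is Assumption 1 of [1], and it implies $\|R_k\|^2\asymp M$. It holds throughout. We do not impose Assumption 2 of [1], which is asymptotic linear independence.

Let $P$, $X=[x_1,W]$ and $V$ be the matrices with columns $\phi_k$, $x_k$ and $v_k$. Set $\kappa=K-\operatorname{rank}P$. We call UE 1 *contaminated* if $\phi_1\in\operatorname{span}\{\phi_2,\dots,\phi_K\}$.

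The BS decodes UE 1, which sends one of $m\ge2$ equiprobable codewords. As in the analysis of [1], the interfering data $W$ have independent $\mathcal{CN}(0,1)$ entries, and the BS knows only their law. We study three average error probabilities:

- $\bar\epsilon_{\rm MMSE}$, for independent $\mathcal{CN}(0,I_n)$ codewords and the receiver of [1];
- $\bar\epsilon$, for the same ensemble and the optimal receiver;
- $\epsilon^*$, the infimum over all receivers and all codebooks whose codewords satisfy $\|x\|^2\le n$.

The receiver of [1] computes $\hat h_k=\mathbb E[h_k\mid y_p]$ and the combiner $u=(\sum_k\hat h_k\hat h_k^H+Z)^{-1}\hat h_1$. It selects the codeword $x$ minimizing $\sum_t|u^Hy_t-u^H\hat h_1x_t|^2$. We allow any deterministic $Z$ with $I\preceq Z\preceq(1+K\Lambda)I$, which includes the choice in [1].

Each ensemble upper bound below is a union bound over events involving at most two codewords. Conditioning the codewords on $\|x\|^2\le n$ costs only a constant factor, so these bounds also hold for $\epsilon^*$.

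### B. Deterministic Quantities

Put $\Psi_k=\phi_k^H\otimes R_k=\mathbb E[h_ky_p^H]$ and $\Psi(c)=\sum_kc_k\Psi_k$. For $a\ge0$, let $S_a=I+a^2\sum_{k\ge2}R_k$ and define
$$\gamma(a)=\min_{c\in\mathbb C^K:\,c_1=1}\big\{\|c\|^2+\|S_a^{-1/2}\Psi(c)\|^2\big\},$$
$$\gamma=\gamma(0),\qquad \chi=\min_{a\ge0}\{a^2+\gamma(a)\}.$$
Then $1\le\chi\le\gamma\lesssim M$. If UE 1 is not contaminated, $\gamma\asymp M$. We also use the pairwise separations
$$\gamma_{jk}=1+M\|\bar R_j-\bar R_k\|^2,\qquad \bar R_k=R_k/\|R_k\|.$$

Given $X$, the vector $y$ is centered Gaussian with covariance $I+F(X)$, where
$$F(X)=\sum_kv_kv_k^H\otimes R_k .$$
The map $F$ takes values in the real span $\mathcal H$ of the matrices $E\otimes R_k$ with $E$ Hermitian. We identify $\mathcal H$ isometrically with $\mathbb R^q$, where $q\le K(n_p+n)^2$.

For a polynomial map $f$ on $\mathbb R^b$ of degree at most two, with Jacobian matrix $Df$, let
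$$\Delta_f=\det(I+Df^TDf),\qquad \nu(f)=\big(\mathbb E\,\Delta_f(\zeta)\big)^{1/2},\quad \zeta\sim\mathcal N(0,I/2).$$
We regard complex variables as pairs of real ones. With $F_0(W)=F([0,W])$, define
$$N=\nu(F)/\nu(F_0).\tag{1}$$
This number depends on the covariance matrices only through the traces $\operatorname{tr}(R_jR_k)$.

By Schur complementation, $\Delta_F=\Delta_{F_0}\det J$, where $J=J(X)$ is the matrix of the quadratic form
$$\xi\mapsto\min\{\|dX\|^2+\|dF\|^2:\ dx_1=\xi\}.\tag{2}$$
Here $dF$ is the derivative of $F$ in the direction $dX$. Norms on polynomials of bounded degree are equivalent, so $\nu(f)^2\asymp\sup_{\mathcal O}\Delta_f$ for any fixed ball $\mathcal O$. Hence bounds on $\det J$ that hold on a fixed ball also hold for $N^2$, up to constants. In particular, $1\le N\lesssim M^n$.

### C. Basic Bounds

We use two standard inequalities. The Hanson–Wright inequality [14] states that, for $w\sim\mathcal{CN}(0,I)$ and any matrix $E$,
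$$\mathbb P\big[|w^HEw-\operatorname{tr}E|>t\big]\le C\exp\Big(-\frac1C\min\Big\{\frac{t^2}{\|E\|^2},\frac t{\|E\|_2}\Big\}\Big).\tag{3}$$
In particular, the $L^p$ norm of $w^HEw-\operatorname{tr}E$ is at most $C_p\|E\|$. The Bretagnolle–Huber inequality [15, Lem. 2.6] states that, for any event $\mathcal A$,
$$\mathbb P(\mathcal A)+\mathbb P'(\mathcal A^c)\ge\tfrac12e^{-\mathrm{KL}(\mathbb P\|\mathbb P')}.\tag{4}$$

**Lemma 1.** Let $\hat F$ be the orthogonal projection of $yy^H-I$ on $\mathcal H$.

(a) For Gaussian $X$, the variable $\ell=1+\|X\|+\|\hat F-F(X)\|$ satisfies $\mathbb E\ell^p\le C_p$ for all $p$.

(b) If two inputs give output covariances $\Sigma$ and $\Sigma'$, the Kullback–Leibler divergence of the outputs is at most
$$D=\|\Sigma^{-1/2}(\Sigma-\Sigma')\Sigma'^{-1/2}\|^2\le\|\Sigma-\Sigma'\|^2.$$

(c) Let $x^\pm$ be two codewords, and let $W^\pm:\Theta\to\mathbb C^{n\times(K-1)}$ be injective volume-preserving maps. Suppose that, throughout $\Theta$, $\|W^\pm\|^2\le D_0$ and the inputs $[x^\pm,W^\pm]$ satisfy $D\le D_0$. Then the error probabilities of the two messages sum to at least $e^{-2D_0}\operatorname{vol}(\Theta)/C$.

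*Proof.* Given $X$, each coordinate of $\hat F-F(X)$ is a centered Gaussian quadratic form. Its matrix has Frobenius norm at most $\|I+F(X)\|_2\lesssim1+\|X\|^2$, so (a) follows from (3). In (b), $D$ is the sum of the two directed divergences, and $\Sigma,\Sigma'\succeq I$. For (c), apply (4) and integrate over $\Theta$, bounding the density of $W$ from below. ∎

**Lemma 2.** Suppose $\gamma(a)\ge2$, let $c$ attain $\gamma(a)$, and put $B=S_a^{-1}\Psi(c)/(\gamma(a)-1)$. Then
$$\langle B,\Psi_1\rangle=1,\qquad |\langle B,\Psi_k\rangle|\le2\gamma(a)^{-1/2}\ \ (k\ge2),\qquad \|S_a^{1/2}B\|\le2\gamma(a)^{-1/2}.$$

*Proof.* Stationarity gives $\langle S_a^{-1}\Psi(c),\Psi_k\rangle=-\bar c_k$ for $k\ge2$. Expanding $\langle S_a^{-1}\Psi(c),\Psi(c)\rangle$ then gives $\langle S_a^{-1}\Psi(c),\Psi_1\rangle=\gamma(a)-1$. Finally, $\|c\|^2$ and $\|S_a^{-1/2}\Psi(c)\|^2$ are both at most $\gamma(a)$. ∎

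For nonnegative functions $p_1,\dots,p_m$ on a set of cells $Q$, define their overlap
$$\mathcal D=\sum_Q\Big(\sum_jp_j(Q)-\max_jp_j(Q)\Big).$$

**Lemma 3.** Let the $p_j$ be independent, identically distributed, bounded by $\bar p$, and supported on a fixed set of $\mathcal N$ cells. If $\mathbb E\sum_Qp_1(Q)\ge1/2$, then $\mathbb E\mathcal D\gtrsim m^2/(m+\mathcal N\bar p)$.

*Proof.* Fix $Q$. Let $U,U'$ be the sums of $p_j(Q)$ over two disjoint groups of $\lfloor m/2\rfloor$ indices, and let $u_Q=\mathbb EU$. The cell contributes at least $\min\{U,U'\}\ge UU'/(U+U')$. By Cauchy–Schwarz and $\mathbb EU^2\le u_Q^2+\bar pu_Q$,
$$\mathbb E\frac{UU'}{U+U'}\ge\frac{(\mathbb E\,UU')^2}{\mathbb E[UU'(U+U')]}\ge\frac{u_Q^2}{2(u_Q+\bar p)}.$$
Sum over $Q$, apply Cauchy–Schwarz again, and use $\sum_Qu_Q\gtrsim m$. ∎

## III. A Two-UE Scenario

We begin with the pilot-contaminated setting of [1, Th. 4].

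**Theorem 1.** Let $K=2$, $\phi_1=\phi_2$ and $n\ge1$. Then $\gamma\asymp1+\min_{\lambda\in\mathbb R}\|R_1-\lambda R_2\|^2$. For all $M$ and $m$,
$$\bar\epsilon_{\rm MMSE}\asymp\min\Big\{1,\frac m{\gamma^n}\Big\},\qquad \bar\epsilon\asymp\min\Big\{1,\frac m{M^{n-1/2}\gamma^{1/2}}\Big\}.\tag{5}$$
Moreover, $\epsilon^*\to0$ if and only if $m=o(M^{n-1/2}\gamma^{1/2})$. For fixed $m$ and large $M$:

- if $\gamma$ is bounded, then $\epsilon^*\asymp M^{-(n-1/2)}$;
- if $R_2\succeq I/\Lambda$, then $\log(1/\epsilon^*)\asymp\log M+\sqrt\gamma$.

*Proof.* The minimizing $\lambda$ is bounded, and the angle between $R_1$ and $R_2$ is at most $\pi/2$. This gives the expression for $\gamma$, and also $\gamma\asymp\gamma_{12}$. Since $\kappa=1$, Theorem 4 below gives $N\asymp M^{n-1/2}\gamma^{1/2}$. If $R_2\succeq I/\Lambda$, then $S_a\asymp(1+a^2)I$, so $\chi\asymp\min_{c_1=1}\{\|c\|^2+\|\Psi(c)\|\}\asymp\sqrt\gamma$. The claims now follow from Theorems 2, 3, 5 and 6. ∎

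Assumption 2 of [1] implies $\gamma\asymp M$. For fixed $m$, the error probability shown there to vanish therefore has exact order $M^{-n}$.

At the other extreme, $R_1=R_2$, the MMSE receiver has an error floor, while the optimal receiver loses only a factor $\sqrt M$. The reason is that $\hat F$ reveals both $x_1+x_2$ and $(x_1-x_2)(x_1-x_2)^H$ to accuracy $M^{-1/2}$. This determines $x_1$ up to one phase, and a wrong codeword rarely lies near the resulting circle.

## IV. Massive MIMO Network

We now allow any $K$ and any pilots.

### A. Linear Processing

**Theorem 2.** We have $\bar\epsilon_{\rm MMSE}\asymp\min\{1,m\gamma^{-n}\}$. For the Gaussian ensemble, the lower bound holds for every receiver that chooses a combiner $u$ from $y_p$ and decides from $y_p$ and $(u^Hy_t)_{t\le n}$.

*Proof.* See Appendix A. ∎

### B. When the Error Probability Vanishes

**Theorem 3.** Let $N$ be given by (1). There is a constant $\alpha>0$ such that
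$$\min\{1,m/N\}\lesssim\bar\epsilon\lesssim(m/N)^\alpha,\qquad \epsilon^*\lesssim(m/N)^\alpha .$$
For every $\eta>0$ there is $C_\eta$ such that $\epsilon^*\ge1/C_\eta$ whenever $m\ge\eta N$. Hence, along any sequence of arrays and payloads,
$$\epsilon^*\to0\iff\bar\epsilon\to0\iff m/N\to0 .$$

*Proof.* See Appendix B. The trace condition of Assumption 1 is not used. ∎

To evaluate $N$, consider a set $G$ of UEs containing UE 1, with pilot matrix $P_G$. Put
$$d(G)=\begin{cases}2(|G|-\operatorname{rank}P_G)-1,&\phi_1\in\operatorname{span}\{\phi_k:k\in G\setminus\{1\}\},\\0,&\text{otherwise.}\end{cases}$$
Let $G_t=\{k:\gamma_{1k}\le t\}$. We call the covariance matrices *nearly proportional* if $\max_k\gamma_{1k}\le\Lambda$. Uncorrelated fading is an example.

**Theorem 4.** If $n\ge\kappa$, then
$$N\asymp M^n\exp\Big(-\frac12\int_1^Md(G_t)\frac{dt}t\Big).\tag{6}$$
If $n<\kappa$, UE 1 is contaminated and the covariance matrices are nearly proportional, then $N\asymp1$.

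*Proof.* See Appendix C. ∎

Suppose that all UEs share one pilot, $n\ge K-1$, and $\gamma_{12}\le\dots\le\gamma_{1K}$. Then (6) reads
$$N\asymp M^{n-K+3/2}\,\gamma_{12}^{1/2}\prod_{k\ge3}\gamma_{1k}.$$
Only pairwise separations enter. For example, if $R_1=R_2+R_3$ and the three UEs share a pilot, then $\gamma\le3$, so linear processing has an error floor. Yet for $n\ge2$ and $\gamma_{12},\gamma_{13}\asymp M$, we have $N\asymp M^n$, as with orthogonal pilots.

For a contaminated UE and fixed $m$, Theorems 3 and 4 give a sharp blocklength threshold: *the error probability vanishes for all covariance matrices satisfying Assumption 1 if and only if $n\ge\kappa$.*

### C. How Fast It Vanishes

**Theorem 5.** Let UE 1 be contaminated and $n\ge\kappa$. Then
$$\bar\epsilon,\ \epsilon^*\lesssim m\,M^{-(n-\kappa+1/2)}\gamma^{-(\kappa-1/2)}.\tag{7}$$
If the covariance matrices are nearly proportional, then
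$$\bar\epsilon\asymp\min\{1,mM^{-(n-\kappa+1/2)}\},\qquad \epsilon^*\gtrsim M^{-(n-\kappa+1/2)}.$$

*Proof.* See Appendix D. ∎

For fixed $m$, the worst-case order of $\epsilon^*$ is thus exactly $M^{-(n-\kappa+1/2)}$, and Gaussian codebooks attain it. For other covariance matrices, the best code can do much better than the ensemble.

**Theorem 6.** Fix $m$, and let the constants depend on it. For every $n$,
$$M^{-2n(K-1)}e^{-C\chi}\lesssim\epsilon^*\lesssim e^{-\chi/C}.\tag{8}$$
If $n\ge\kappa$, then for large $M$,
$$\log(1/\epsilon^*)\asymp\chi+\log M.$$

*Proof.* The bounds (8) are proved in Appendix E. When $n\ge\kappa$, we also have $\epsilon^*\lesssim M^{-1/2}$. This follows from Theorem 5 if UE 1 is contaminated and from Theorem 2 otherwise. Combining the bounds gives the last claim. ∎

If $\gamma\asymp M$ and some interferer has $R_k\succeq I/\Lambda$, then $\sqrt M\lesssim\chi$, and $a=M^{1/4}$ with $c=e_1$ gives $\chi\lesssim\sqrt M$. Hence $\epsilon^*=e^{-\Theta(\sqrt M)}$. If instead $R_1R_k=0$ for all $k\ge2$, then $\chi\asymp M$ and $\epsilon^*=e^{-\Theta(M)}$.

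One might expect the law $\bar\epsilon\asymp\min\{1,m/N\}$ of Theorems 1 and 5 to hold in all cases. It does not.

**Proposition 1.** Let $K=3$, $n=n_p=1$, $\phi_k=1$ and $m=2$. Let $R_2,R_3$ be complementary orthogonal projectors of rank $M/2$, and $R_1=I$. Then $N\asymp M$, but $\bar\epsilon\gtrsim M^{-1}\log M$.

*Proof.* Up to constants, the nonconstant coordinates of $F$ are $\sqrt M(x_1+x_k)$ and $\sqrt M(|x_1|^2+|x_k|^2)$, for $k=2,3$. Their real $6\times6$ Jacobian is nonsingular when $x_1-x_2$ and $x_1-x_3$ are linearly independent over $\mathbb R$. Thus $\nu(F)\asymp M^3$ and $\nu(F_0)\asymp M^2$.

Take codewords $x_0\pm\xi/2$ with $|x_0|\le1$ and $M^{-1/2}\le|\xi|\le1$. Pair them with the interfering symbols $w_k\mp\xi/2$. The linear coordinates agree, and the quadratic ones differ by $2\sqrt M\operatorname{Re}(\bar\xi(x_0-w_k))$. These differences are bounded on a bounded set of $(w_2,w_3)$ of volume $\gtrsim1/(M|\xi|^2)$. Apply Lemma 1(c) and integrate over $x_0$ and $\xi$. ∎

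## V. Conclusions

Asymptotic linear independence of the covariance matrices is not needed for reliable short-packet reception. The exact condition is $m/N\to0$. For a fixed payload it holds under Assumption 1 as soon as $n\ge\kappa$. For two UEs, (5) gives the order of the ensemble error probability for all covariance matrices.

For larger networks, we have determined the order of $\bar\epsilon$ only in special cases, including nearly proportional covariance matrices and $\gamma\asymp M$. We have not proved that $\bar\epsilon\asymp\min\{1,m/N\}$ whenever $n\ge\kappa$. Proposition 1 shows that this law can fail when $n<\kappa$.

## Appendix A - Proof of Theorem 2

Let $\Sigma_p$ be the covariance of $y_p$. Then $I\preceq\Sigma_p\preceq CI$ and $\hat h_k=\Psi_k\Sigma_p^{-1}y_p$.

**Upper bound.** We may assume $\gamma\ge2$. The MMSE combiner attains
$$\Gamma=\max_u\frac{|u^H\hat h_1|^2}{\sum_{k\ge2}|u^H\hat h_k|^2+u^HZu}.$$
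Define $e\in\mathbb C^n$ by $u^Hy_t/(u^H\hat h_1)=x_{1,t}+e_t$. Given $y_p$, each $u^H(h_k-\hat h_k)$ is centered Gaussian with variance at most $\Lambda\|u\|^2$, and is independent of the data. Hence $\mathbb E[\|e\|^{2n}\mid y_p]\lesssim\Gamma^{-n}$. An error requires another codeword within distance $2\|e\|$ of $x_1$. So the conditional error probability is $\lesssim m\Gamma^{-n}$.

To bound $\Gamma$, we test it with a bilinear combiner, as in [4]. Take $u_0=By_p$, with $B$ from Lemma 2 at $a=0$, and set
$$\omega=|u_0^H\hat h_1-1|+\sum_{k\ge2}|u_0^H\hat h_k|+\|u_0\|.$$
Each $u_0^H\hat h_k$ is a Gaussian quadratic form with mean $\langle B,\Psi_k\rangle$ and a matrix of norm $\lesssim\|B\|$. Lemma 2 and (3) give $\mathbb E\omega^{2n}\lesssim\gamma^{-n}$. If $\omega\le1/2$, then $\Gamma\gtrsim\omega^{-2}$. Therefore
$$\bar\epsilon_{\rm MMSE}\le\mathbb P[\omega>1/2]+Cm\,\mathbb E\omega^{2n}\lesssim m\gamma^{-n}.$$

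**Lower bound.** Normalize $\|u\|=1$ and reveal the channels to the receiver. It then sees a Gaussian channel with signal-to-noise ratio
$$s=\frac{|u^Hh_1|^2}{1+\sum_{k\ge2}|u^Hh_k|^2}.$$
Let $c$ attain $\gamma$. By Cauchy–Schwarz, $s\le|u^H\sum_kc_kh_k|^2+\|c\|^2$. Given $y_p$, the vector $\sum_kc_kh_k$ has mean $\Psi(c)\Sigma_p^{-1}y_p$ and covariance at most $\Lambda\|c\|^2I$. Hence $\mathbb Es\le\|\Psi(c)\|^2+(\Lambda+1)\|c\|^2\lesssim\gamma$. So $s\le C\gamma$ with probability at least $1/2$.

Cover a fixed ball of Gaussian probability at least $1/2$ by $\mathcal N\lesssim\gamma^n$ disjoint cubes of side $\gamma^{-1/2}$. When $s\le C\gamma$, (4) shows that in each cube all codewords but at most one have error probability at least $1/C$. Apply Lemma 3, with $p_j(Q)$ the indicator that codeword $j$ lies in $Q$. ∎

## Appendix B - Proof of Theorem 3

**Lemma 4.** Let $f:\mathbb R^b\to\mathbb R^q$ be polynomial of degree at most two, and let $\zeta\sim\mathcal N(0,I/2)$. For $r\ge1$, put
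$$\Omega_r=\{\zeta:\|\zeta\|\le r,\ \Delta_f(\zeta)\ge r^{-2b}\nu(f)^2\}.$$
With constants depending only on $b$ and $q$:

1. $\mathbb P[\zeta\notin\Omega_r]\le C/r$.
2. $\mathbb P[\zeta\in\Omega_r,\ f(\zeta)\in Q]\le Cr^{2b}/\nu(f)$ for every axis-parallel unit cube $Q$.
3. The image of the ball $\|\zeta\|\le r$ meets at most $Cr^{2b}\nu(f)$ cubes of any unit grid.

*Proof.* The Carbery–Wright inequality [16] states that $\mathbb P[|p(\zeta)|\le t\,\mathbb E|p(\zeta)|]\le Cd\,t^{1/d}$ for nonzero polynomials $p$ of degree at most $d$. Since $\Delta_f$ has degree at most $2b$, part 1 follows from this and Markov's inequality.

For part 2, the Cauchy–Binet formula writes $\Delta_f$ as the sum of the squared Jacobians of all selections of $b$ coordinates of $(f(\zeta),\zeta)$. At each point of $\Omega_r$, one of these Jacobians has modulus at least $r^{-b}\nu(f)/C$. On the event considered, the selected coordinates range over a box of volume at most $(2r)^b$. By Bézout's theorem, each value has at most $2^b$ regular preimages. The area formula gives the claim.

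Part 3 follows the method of Yomdin [17]. Consider $g(\zeta,u)=f(r\zeta)+\sqrt q\,u$ on the product of the closed unit balls of $\mathbb R^b$ and $\mathbb R^q$. Its image contains all the cubes to be counted. By norm equivalence, $\Delta_f\le Cr^{2b}\nu(f)^2$ on the ball of radius $r$. Hence $\det(Dg\,Dg^T)^{1/2}\le Cr^{2b}\nu(f)$.

Select the lexicographically smallest point of each nonempty fiber of $g$. By the Tarski–Seidenberg theorem, the selected set is semialgebraic of bounded complexity. Its dimension is at most $q$, because $g$ is injective on it. A semialgebraic subset of a fixed ball, of bounded complexity and dimension at most $q$, has bounded $q$-dimensional Hausdorff measure [17, Chs. 4–5]. The area formula on this set bounds the volume of the image by $Cr^{2b}\nu(f)$. ∎

We write $F(x,W)$ for $F([x,W])$. For each $x$, the map $F(x,\cdot)$ is a translate of $F_0$. Fix a unit grid in $\mathcal H$.

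**Achievability.** Let $b=2nK$, let $\Omega_r$ be the set of Lemma 4 for $F$, and put $\tau=r^{-2b-1}/\nu(F_0)$. With $W'$ an independent copy of $W$, give each codeword $x$ the score
$$\mu(x)=\mathbb P_{W'}\big[(x,W')\in\Omega_r,\ \|F(x,W')-\hat F\|\le r+\sqrt q\big].$$
The receiver outputs the codeword with score at least $\tau$, if there is exactly one.

A wrong codeword is independent of $\hat F$. By part 2, its mean score is $\lesssim r^{q+2b}/\nu(F)$. By Markov's inequality, it passes with probability $\lesssim r^{q+4b+1}/N$.

The transmitted codeword passes unless one of three events occurs:

- $X\notin\Omega_r$;
- $\|\hat F-F(X)\|>r$;
- $X\in\Omega_r$, and the cube $Q$ containing $F(X)$ satisfies $\mathbb P_{W'}[(x_1,W')\in\Omega_r,\ F(x_1,W')\in Q]<\tau$.

The first two have probability $\lesssim1/r$, by part 1 and Lemma 1(a). Part 3, applied to $F(x_1,\cdot)$, bounds the probability of the third by $Cr^{2b}\nu(F_0)\tau=C/r$. Thus
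$$\bar\epsilon\lesssim1/r+mr^{q+4b+1}/N.$$
For $m\le N$, take $r=(N/m)^\alpha$ with $\alpha=1/(q+4b+2)$. For $m>N$ the bound is trivial.

**Preparation for the converses.** Choose a constant $r_0\ge\sqrt n$ such that $\mathbb P[\|x_1\|\le r_0]\ge3/4$ for Gaussian $x_1$, and $\mathbb P[W\in\Omega]\ge3/4$. Here $\Omega$ is the set $\Omega_{r_0}$ for $F_0$. For $\|z\|\le r_0$, put
$$p_z(Q)=\mathbb P[W\in\Omega,\ F(z,W)\in Q],$$
and put $p_z=0$ otherwise. Part 2 gives $p_z\le\bar p=C/\nu(F_0)$.

For $0<\lambda\le1$, let $f_\lambda(x,W)=F(\lambda x,W)$. Then $\Delta_{f_\lambda}$ is the sum of the squared minors of $Df_\lambda$, including the empty minor. The minors using no $x$-column contribute $\Delta_{F_0}$. The others contribute at most $\lambda^2\Delta_F(\lambda x,W)$. Hence $\nu(f_\lambda)\lesssim\nu(F_0)+\lambda\nu(F)$. By part 3, all $p_z$ with $\|z\|\le\lambda r_0$ are supported on a common set of $\mathcal N_\lambda$ cubes, where
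$$\mathcal N_\lambda\bar p\le C_0(1+\lambda N).\tag{9}$$
The overlap of any $m'$ such functions therefore satisfies
$$\mathcal D\ge m'/2-C_0(1+\lambda N).\tag{10}$$

*Transfer principle.* Suppose a code contains codewords $x_0+z_j/\lambda$. Then their error probabilities sum to at least $\mathcal D/C$, where $\mathcal D$ is the overlap of the $p_{z_j}$. The constant also depends on upper bounds for $\|x_0\|$ and $1/\lambda$.

To see this, apply to every $v_k$ the matrix
$$L=\begin{pmatrix}I&0\\x_0\phi_1^H/\|\phi_1\|^2&I/\lambda\end{pmatrix}.\tag{11}$$
It fixes the pilots, sends $z_j$ to $x_0+z_j/\lambda$, and acts on $W$ by an invertible affine map. This map reduces the probability of a subset of $\Omega$ by at most a constant factor. It replaces $F$ by $(L\otimes I)F(L\otimes I)^H$, so values in one cube remain at bounded distance. By Lemma 1(b) and (4), for each cube, all messages but at most one have conditional error probability at least $1/C$ at every corresponding input. Summing over the cubes proves the principle.

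**Ensemble converse.** Take $\lambda=1$ and $x_0=0$. Lemma 3 and (9) give $\bar\epsilon\gtrsim m/(m+N)$.

**Converse for every code.** Let $m\ge\eta N$. If $m\ge8C_0$, take $\lambda=\min\{1,\eta/(8C_0)\}$ and let the $z_j$ be the codewords multiplied by $\lambda$. Then (10) gives $\mathcal D\ge m/4$, and the transfer principle concludes.

If $m<8C_0$, then $N\le8C_0/\eta$. Take two codewords $x,x'$ and the points
$$z_i=x+\frac i{m'}(x'-x),\qquad 1\le i\le m'.$$
Choose $m'$, depending only on $\eta$ and $C_0$, so that (10) with $\lambda=1$ gives $\mathcal D\ge1$. The overlap of a family is at most the sum of its pairwise overlaps. So some pair $i<i'$ has overlap at least $m'^{-2}$. Transfer this pair to $(x,x')$, using $\lambda=(i'-i)/m'$ and $x_0=x-z_i/\lambda$. Since $m$ is bounded, the average error probability is at least $1/C_\eta$. ∎

## Appendix C - Proof of Theorem 4

Write $R_k=\sqrt M\tau_k^2\bar R_k$, so that $\tau_k\asymp1$. Let $\tilde V$ and $\tilde P$ be $V$ and $P$ with column $k$ multiplied by $\tau_k$.

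For a set $G\ni1$, let $\Pi_G$ be the orthogonal projector on the vectors of $\ker\tilde P$ supported in $G$, and put $\pi=\Pi_Ge_1$. The ranks of the column submatrices of $\tilde P$ do not depend on the $\tau_k$. By compactness, their nonzero singular values are $\asymp1$, and so is $\|\pi\|$ whenever $\pi\ne0$.

Define the real vector space
$$\mathcal E_G=\{Ae_1:\ A=-A^H=\Pi_GA\Pi_G\}.$$
If $\pi=0$, then $\mathcal E_G=\{0\}$. Otherwise $\mathcal E_G=\{a\in\operatorname{range}\Pi_G:\operatorname{Re}a_1=0\}$. Indeed, each such $a$ is obtained from
$$A=\frac{a\pi^H-\pi a^H}{\|\pi\|^2}-\frac{a_1\pi\pi^H}{\|\pi\|^4},\qquad\|A\|\lesssim\|a\|.\tag{12}$$
In both cases, $\dim\mathcal E_G=d(G)$.

**Reduction to a quadratic form.** Let $n\ge\kappa$. Fix a small closed ball of inputs on which $V$ has full column rank. Let $V_\perp$ have zero pilot rows, and let its data rows form an orthonormal basis of $(X\ker P)^\perp$. The matrix $[\tilde V,V_\perp]$ is uniformly well conditioned. Every perturbation of the data has the unique form
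$$d\tilde V=\tilde VA+V_\perp E,\qquad\tilde PA=0.$$

In this basis, $dF/\sqrt M$ has the blocks $A_{jk}\bar R_k+\bar A_{kj}\bar R_j$ and $E_{ik}\bar R_k$, and their adjoints. Since $\langle\bar R_j,\bar R_k\rangle\ge0$,
$$\|s\bar R_k+s'\bar R_j\|^2\asymp|s+s'|^2+|s|^2\|\bar R_k-\bar R_j\|^2$$
for all complex $s,s'$. Hence $\|dX\|^2+\|dF\|^2\asymp M\|E\|^2+\mathcal Q(A)$, where
$$\mathcal Q(A)=M\|A+A^H\|^2+\sum_{j,k}\gamma_{jk}|A_{jk}|^2.$$
For $a\in\ker\tilde P$, let $\mathcal S(a)=\min\{\mathcal Q(A):\tilde PA=0,\ Ae_1=a\}$. This is a quadratic form in $2\kappa$ real variables, with eigenvalues $\mu_i\in[1,CM]$. By (2),
$$\det J\asymp M^{2(n-\kappa)}\prod_i\mu_i .$$

**Counting eigenvalues.** Fix $1\le t\le M$. For $j,k\in G_t$ we have $\gamma_{jk}\le4t$. So (12) gives
$$\mathcal S(a)\lesssim t\|a\|^2\quad\text{for }a\in\mathcal E_{G_t}.\tag{13}$$
We claim that also
$$\mathcal S(a)\gtrsim t\operatorname{dist}(a,\mathcal E_{G_t})^2\quad\text{for all }a\in\ker\tilde P.\tag{14}$$

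This is clear for $t\le2$. Otherwise, divide $(0,\sqrt{t-1}]$ into $K$ equal half-open intervals. One of them contains none of the numbers $\sqrt{\gamma_{1k}-1}$. Let $G\subseteq G_t$ consist of the UEs whose number lies below that interval. By the triangle inequality, $\gamma_{jk}\gtrsim t$ for $j\in G$ and $k\notin G$.

Let $A$ attain $\mathcal S(a)$, and put $\sigma^2=\mathcal S(a)/t$. Then $A+A^H$ and the blocks of $A$ between $G$ and its complement are $O(\sigma)$. Let $A_G$ be $A$ with all entries outside $G\times G$ set to zero. From $\tilde PA=0$ we get $\tilde PA_G=O(\sigma)$, and so $A_G-\Pi_GA_G=O(\sigma)$. Therefore $A_G$ is within $O(\sigma)$ of $\frac12\Pi_G(A_G-A_G^H)\Pi_G$. The first column of this matrix belongs to $\mathcal E_G\subseteq\mathcal E_{G_t}$, which proves (14).

By (13), (14) and the Courant–Fischer theorem,
$$\#\{i:\mu_i\le t/C\}\le d(G_t)\le\#\{i:\mu_i\le Ct\}.$$
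Integrating against $dt/t$ gives
$$\sum_i\log\mu_i=2\kappa\log M-\int_1^Md(G_t)\frac{dt}t+O(1).$$
This evaluates $\det J$ on a fixed ball, and (6) follows.

**The case $n<\kappa$.** Since UE 1 is contaminated, $\{a\in\ker P:a_1=0\}$ has dimension $\kappa-1\ge n$. Fix a small closed ball of inputs $X$ that map this space onto $\mathbb C^n$. Given $\xi$, choose $a\in\ker\tilde P$ with $a_1=0$, $\tilde Va=(0;\tau_1\xi)$ and $\|a\|\lesssim\|\xi\|$. Take $A$ from (12), with $G$ the set of all UEs. The perturbation $d\tilde V=\tilde VA$ has $dx_1=\xi$ and
$$dF=\sqrt M\sum_{j,k}A_{jk}\tilde v_j\tilde v_k^H\otimes(\bar R_k-\bar R_j)=O(\|\xi\|).$$
Hence $\det J\lesssim1$ on the ball, and $N\asymp1$. ∎

## Appendix D - Proof of Theorem 5

**Upper bound.** The receiver selects the codeword $\tilde x$ minimizing
$$\min_{\tilde W}\big\{\|\tilde X\|+\|\hat F-F(\tilde X)\|\big\},\qquad\tilde X=[\tilde x,\tilde W].$$
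A wrong codeword can win only if some $\tilde W$ gives
$$\|\tilde X\|\le\ell,\qquad\|F(\tilde X)-F(X)\|\le2\ell.\tag{15}$$
We bound the volume of the set of such $\tilde x$.

The block of $F(X)$ pairing data symbol $t$ with the pilots is $\sum_kx_{k,t}\Psi_k$. By the definition of $\gamma$, every $c\in\mathbb C^K$ satisfies $\gamma|c_1|^2\le\|c\|^2+\|\Psi(c)\|^2$. Applying this to the rows of $\tilde X-X$ gives
$$\|\tilde x-x_1\|\le\varrho':=C\ell\gamma^{-1/2}.\tag{16}$$

Next let $T=\operatorname{diag}\big(\sqrt{\operatorname{tr}R_k/M}\big)$, whose diagonal entries are $\asymp1$. The partial trace over the antennas, divided by $M$, sends $F(X)$ to $VT^2V^H$. This linear map has norm $M^{-1/2}$. So (15) gives
$$\|(\tilde X-X)T^2P^H\|+\|\tilde XT^2\tilde X^H-XT^2X^H\|\lesssim\ell M^{-1/2}.$$
Let the columns of $U$ be an orthonormal basis of $\ker(PT)$. Put $\Xi=XTU$ and $\tilde\Xi=\tilde XTU$, both of size $n\times\kappa$. Then
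$$\|(\tilde X-X)T(I-UU^H)\|\lesssim\ell M^{-1/2},\qquad\|\tilde\Xi\tilde\Xi^H-\Xi\Xi^H\|\lesssim\ell^2M^{-1/2}.$$

Let $s$ be the smallest singular value of $\Xi$. There is a unitary $O$ with
$$\|\tilde\Xi-\Xi O\|\le\sqrt2\,\|\tilde\Xi\tilde\Xi^H-\Xi\Xi^H\|/s.\tag{17}$$
This is a version of [18, Lem. 5.4], and we include the proof. By polar decomposition, we may rotate $\tilde\Xi$ so that $\Xi^H\tilde\Xi\succeq0$. With $E_\pm=\tilde\Xi\pm\Xi$, the matrix $E_+^HE_-$ is Hermitian and $E_+^HE_+\succeq s^2I$. Therefore
$$2\|\tilde\Xi\tilde\Xi^H-\Xi\Xi^H\|^2=\operatorname{tr}(E_-^HE_-E_+^HE_+)+\operatorname{tr}\big((E_+^HE_-)^2\big)\ge s^2\|E_-\|^2.$$

By (17), $\tilde x$ lies within $\varrho:=C\ell^2M^{-1/2}(1+1/s)$ of the set
$$\mathcal Z=T_{11}^{-1}\big\{XT(I-UU^H)e_1+\Xi w:\ \|w\|=\|U^He_1\|\big\}.$$
Since UE 1 is contaminated, $U^He_1\ne0$. So $\mathcal Z$ is almost surely the boundary of an ellipsoid in an affine space of real dimension $2\kappa$.

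Within that space, the level sets of the signed distance to $\mathcal Z$ are boundaries of convex sets. Each has area at most $C\varrho'^{\,2\kappa-1}$ inside a ball of radius $\varrho'$. By the coarea formula and (16), the admissible $\tilde x$ occupy a volume of at most
$$C\varrho^{2(n-\kappa)}\cdot\varrho\,\varrho'^{\,2\kappa-1},$$
where the first factor accounts for the normal directions. A union bound gives
$$\bar\epsilon\lesssim mM^{-(n-\kappa+1/2)}\gamma^{-(\kappa-1/2)}\,\mathbb E\big[\ell^{4n}(1+1/s)^{2(n-\kappa)+1}\big].$$

The matrix $\Xi$ is a standard complex Gaussian matrix times a well-conditioned one. In the Gaussian matrix, the distance of any column from the span of the others is the norm of a Gaussian vector in $\mathbb C^{n-\kappa+1}$. Thus $\mathbb P[s\le t]\lesssim t^{2(n-\kappa)+2}$. Hölder's inequality and Lemma 1(a) bound the expectation, proving (7).

**Lower bounds.** For nearly proportional covariance matrices, (6) gives $N\asymp M^{n-\kappa+1/2}$. The lower bound on $\bar\epsilon$ follows from Theorem 3.

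For $\epsilon^*$, use the notation of Appendix C. On bounded sets,
$$F(X)=\sqrt M\,\tilde V\tilde V^H\otimes\bar R_1+O(1).$$
Take any two codewords. After a unitary change of the data coordinates, they are $x_0\pm\rho e_1/2$ with $0\le\rho\le2\sqrt n$. Let $\tilde V$ be the scaled matrix of the input $[x_0,W]$, and let $\mathsf e$ be the unit vector of the first data row. For $c\in\ker\tilde P$ with $c_1=\tau_1$, the matrices
$$\tilde V^\pm=\tilde V\pm\tfrac\rho2\,\mathsf e\,c^H$$
define inputs $[x_0\pm\rho e_1/2,W^\pm]$. They satisfy
$$\tilde V^+\tilde V^{+H}-\tilde V^-\tilde V^{-H}=\rho\big(\mathsf e(\tilde Vc)^H+(\tilde Vc)\mathsf e^H\big).\tag{18}$$

Write $c=c^0+Hz$, with $z\in\mathbb C^{\kappa-1}$. Here $c^0=\tau_1\pi/\|\pi\|^2$, for $G$ the set of all UEs, and $H$ is an orthonormal basis of $\{a\in\ker\tilde P:a_1=0\}$. The pilot entries of $\tilde Vc$ vanish. Its $t$th data entry is $g_t+b_tz$, where $g_t$ and $b_t$ are the $t$th data rows of $\tilde Vc^0$ and $\tilde VH$.

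After deleting the first entries, $c^0$ remains orthogonal to $H$. Its norm remains $\asymp1$, because $\tilde Pc^0=0$ and $\phi_1\neq0$. So $(g_t,b_t)$ extends to a well-conditioned affine coordinate system on row $t$ of $W$.

Put $\delta=M^{-1/2}$. Define $\Theta$ by restricting the additional coordinates to a unit ball and imposing the following conditions.

- All $\|b_t\|\le2$, and the matrix with rows $b_2,\dots,b_\kappa$ is within $1/2$ of the identity.
- For $2\le t\le\kappa$, $|g_t|\le1$. These rows define $z$ through $g_t+b_tz=0$.
- For $t>\kappa$, $|g_t+b_tz|\le\delta$.
- $|\operatorname{Re}(g_1+b_1z)|\le\delta$ and $|\operatorname{Im}(g_1+b_1z)|\le1$.

Then $\Theta$ is bounded, $\operatorname{vol}\Theta\asymp\delta^{2(n-\kappa)+1}$, and (18) is $O(\delta)$ on $\Theta$. The maps $W\mapsto W^\pm$ shift the first row by a function of the other rows, so they are injective and preserve volume. Lemma 1(c), averaged over pairs of codewords, gives $\epsilon^*\gtrsim M^{-(n-\kappa+1/2)}$. ∎

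## Appendix E - Proof of Theorem 6

**Upper bound.** We may assume $\chi\ge4$. Set $a^2=\chi/2$, so that $\gamma(a)\ge\chi/2$. If $a_*$ attains $\chi$, then $S_{a_*}\preceq2S_a$, so $\gamma(a)\le2\chi$.

Take $c$ and $B$ from Lemma 2. For $k\ge2$ we have $\|S_a^{-1/2}R_k\|_2\lesssim1/a$, and also $\|c\|\lesssim a$. Hence
$$\|S_a^{1/2}B\|^2\lesssim1/\chi,\qquad\|S_a^{1/2}B\|_2\lesssim1/\chi.$$

Use the codewords $(j/m)e_1$, $1\le j\le m$. Decode by rounding $y_p^HB^Hy_1$, where $y_1$ is the first received data symbol. Given $X$, this statistic has mean
$$\sum_kx_{k,1}\langle B,\Psi_k\rangle=x_{1,1}+O(\|W\|\chi^{-1/2}).$$
Outside an event of probability $Ce^{-\chi/C}$, we have $\|W\|\le a$ and the bias is below $1/(4m)$. In that case the conditional covariance of $y_1$ is at most $CS_a$, and that of $y_p$ is at most $CI$. By (3), the statistic deviates from its mean by more than $1/(4m)$ with probability at most $Ce^{-\chi/C}$.

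**Lower bound.** Write two codewords as $x_0\pm\rho e_1/2$, as in Appendix D, and let $(a,c)$ attain $\chi$. Put $b_1=0$. For $k\ge2$, choose $b_k\in\mathbb C$ with $|b_k|=a$ and $\operatorname{Re}(\bar b_kc_k)=0$. Define
$$\xi_k^\pm=b_k\pm\rho c_k/2,\qquad v_k^\pm=L(\phi_k;\xi_k^\pm e_1),$$
with $L$ from (11) at $\lambda=1$. These inputs carry the two codewords. Their interfering data satisfy $\|W^\pm\|^2\lesssim\chi$.

Let $F^\pm$ be the values of $F$ before $L$ is applied. Both $L$ and its inverse are bounded, so it suffices to bound $D$ for the covariances $I+F^\pm$. Since $|\xi_k^+|=|\xi_k^-|$ for all $k$, the only nonzero blocks of $F^+-F^-$ are $\rho\Psi(c)$ and its adjoint.

For $k\ge2$ we have $|\xi_k^\pm|\ge a$. Use the inequality $(u+w)(u+w)^H\succeq\frac12ww^H-uu^H$, with $u$ the pilot part and $w$ the data part. Together with $I+F^\pm\succeq I+tF^\pm$ for a small constant $t$, it gives
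$$I+F^\pm\succeq C^{-1}\operatorname{diag}(I,S_a,I),$$
where $S_a$ occupies the first data symbol. Hence $D\lesssim\|S_a^{-1/2}\Psi(c)\|^2\le\chi$.

Now translate both $W^\pm$ by the same matrix of norm at most $1/(CM)$. Since $\chi\lesssim M$, each output covariance changes by at most $1/2$ in Frobenius norm if $C$ is large. So $D\lesssim\chi$ still holds. The set of translations has volume $\asymp M^{-2n(K-1)}$. Lemma 1(c), averaged over pairs of codewords, completes the proof. ∎
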